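\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\allowdisplaybreaks

\begin{document}

\title[$L_p$-Christoffel-Minkowski problem]
{Uniqueness and non-uniqueness for the $L_p$-Christoffel-Minkowski problem with $p<1-k$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $L_p$-Christoffel-Minkowski problem with constant data is the equation
$\sigma_k(u_{ij}+u\delta_{ij})=u^{p-1}$ on $\Sn$, where $1\le k<n$. By
theorems of Chen and McCoy, its strictly convex solutions are constant for
$1>p\ge 1-k$. We show that this interval can be extended below $1-k$ if and
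only if $n-k\le5$. For $n-k\le5$ we prove uniqueness for
$1>p>1-k-\delta(n,k)$, with no assumption of symmetry or of closeness to a
ball. For $n-k\ge6$ we construct non-constant strictly convex solutions for
every $p\in(-k-1,1-k)$ other than $1-k-\frac{2k}{n}$. The dependence on the
dimension comes from flat balls, which are singular solutions at $p=1-k$.
\end{abstract}

\maketitle

{\small\it {\bf Keywords}: $L_p$-Christoffel-Minkowski problem, uniqueness,
non-uniqueness, Liouville theorem.

{\bf MSC}: Primary 35J60, Secondary 35A02, 52A20.}

\section{Introduction}

A basic question of convex geometry is whether a convex body is determined by
one of its area measures. For smooth bodies it is a uniqueness question for a
Hessian equation on the sphere. This paper concerns its version in the
$L_p$-Brunn-Minkowski theory of Firey \cite{Fi} and Lutwak \cite{Lu93}.

Let $K\subset\R^{n+1}$ be a convex body with the origin in its interior, let
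$u$ be its support function, and let $S_k(K,\cdot)$ be its $k$-th area measure
(see \cite{Sch}). The $L_p$-Christoffel-Minkowski problem is to recover $K$
from the measure $u^{1-p}dS_k(K,\cdot)$. For a measure with a density, this
leads to
\begin{equation}\label{GCM}
\sigma_k(u_{ij}+u\delta_{ij})=\psi(x)u^{p-1}\quad\mbox{on }\Sn .
\end{equation}
Here $u_{ij}$ is the covariant Hessian in an orthonormal frame, and $\sigma_k$
is the $k$-th elementary symmetric function of the eigenvalues
$\lambda_1\ge\dots\ge\lambda_n$ of $b_{ij}=u_{ij}+u\delta_{ij}$.

For $k=n$ and $\psi\equiv1$, Brendle-Choi-Daskalopoulos \cite{BCD} proved
uniqueness for $1>p>-n-1$, while ellipsoids are solutions at $p=-n-1$.
Recently Liu-Lu \cite{LL} showed that uniqueness holds again for $p$ slightly
below $-n-1$; see also Rajpal \cite{Ra}.

For $k<n$ and $p\ge1$, convex solutions of \eqref{GCM} were obtained by
Guan-Ma \cite{GM}, Hu-Ma-Shen \cite{HMS} and Guan-Xia \cite{GX}. For $p<1$ and
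$\psi\equiv1$, every strictly convex solution is constant if $p=1-k$ (McCoy
\cite{Mc}) or $1>p>1-k$ (Chen \cite{Ch}). Chen asked whether his range can be
improved, and whether there are examples of non-uniqueness for $p<1-k$.
Ivaki-Milman \cite{IM} and Li-Wan \cite{LW} later treated more general
right-hand sides. As far as we know, the only results below $1-k$ for $k<n$
concern the perturbative regime near the ball. They are due to
Patsalos-Saroglou \cite{PS} for origin-symmetric bodies and to Ding-Gao-Li
\cite{DGL} under a centering condition, and they require $p>p_*$, where
\[
p_*=1-k-\frac{2k}{n}.
\]
At $p_*$ the linearization at the ball has the spherical harmonics of degree
two as its kernel. Note that $p_*=-n-1$ when $k=n$.

We study the equation
\begin{equation}\label{CM}
\sigma_k(u_{ij}+u\delta_{ij})=u^{p-1}\quad\mbox{on }\Sn,\qquad 1\le k<n .
\end{equation}
Solutions are always positive, and a solution is called strictly convex if
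$(b_{ij})>0$ everywhere. Our first result enlarges the range in Chen's
theorem.

\begin{theorem}\label{main}
Let $1\le n-k\le5$. There is $\delta=\delta(n,k)>0$ such that, for
$1>p>1-k-\delta$, every strictly convex solution $u\in C^4(\Sn)$ of \eqref{CM}
is constant.
\end{theorem}

This covers every $k<n$ when $n\le6$. Our second result shows that the
condition $n-k\le5$ is optimal, and it answers Chen's second question for all
$k<n$.

\begin{theorem}\label{non}
Let $1\le k<n$. There is $p_1\in(p_*,1-k]$ such that, for every
$p\in(-k-1,p_1)$ with $p\ne p_*$, equation \eqref{CM} has a non-constant smooth
strictly convex solution, which is even and rotationally symmetric. If
$n-k\ge6$, this holds with $p_1=1-k$.
\end{theorem}

\begin{remark}
Let $\bar p$ be the infimum of all $p'$ such that \eqref{CM} has only the
constant strictly convex solution for every $p\in(p',1)$. The two theorems give
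\[
p_*<\bar p<1-k\quad\mbox{if }1\le n-k\le5,\qquad\quad
\bar p=1-k\quad\mbox{if }n-k\ge6 .
\]
So for $k<n$, unlike $k=n$, the linearization never predicts the threshold.
\end{remark}

Theorem \ref{main} follows from part (i) of the next result, which holds in
all dimensions.

\begin{theorem}\label{all}
Let $1\le k<n$.

(i) Let $u_j$ be non-constant strictly convex solutions of \eqref{CM} with
exponents $p_j<1-k$, $p_j\to1-k$. Then a subsequence of the corresponding
convex bodies converges to a ball of dimension $\ell$ centered at the origin,
where $k+6\le\ell\le n$.

(ii) Let $p<1-k$. A strictly convex solution of \eqref{CM} with
$\lambda_n>\frac{n(1-k-p)}{2k}\lambda_1$ everywhere is constant.
\end{theorem}

For $n-k\ge6$ and $p_*<p<1-k$ our examples satisfy
$\lambda_n\ge\frac{1-k-p}{2k}\lambda_1$, so the constant in (ii) is then sharp
up to the factor $n$.

We now describe the proofs. Let $x'$ be the projection of $x$ to a subspace of
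dimension $\ell$, with $k<\ell\le n$. At $p=1-k$ a multiple of $|x'|$, the
support function of a flat ball, solves \eqref{CM} away from $\{x'=0\}$. We
first show that these functions and the constant are the only limits of
solutions as $p\uparrow1-k$. Following Ivaki-Milman \cite{IM}, we insert the
position vector into the local Alexandrov-Fenchel inequality. This produces a
barycenter term, which for $k<n$ is removed in \cite{IM} by assuming symmetry.
We control it instead by the identities of Lemma \ref{ident}. The same
identities give the $C^0$ estimate; related moment identities and a compactness
argument are used for $k=n$ in \cite{LL}. Our $C^2$ estimate is of Pogorelov
type (compare \cite{CW}), and its test function is a multiplicative variant of
the function $W$ of \cite{BCD,Ch}.

If the limit is a flat ball, a blow-up gives an entire convex solution of
$\sigma_k(D^2w)=\mathrm{const}\cdot w^{-k}$ on $\R^\ell$ with $|Dw|\le1$. The
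key observation is that near infinity $1-|Dw|^2$ is a positive supersolution
of a linear equation whose indicial polynomial is close to
\[
\gamma^2+(d+1)\gamma+2d,\qquad d=\ell-k .
\]
The roots are non-real exactly when $1\le d\le5$, and then there is no such
supersolution. This is a phenomenon of Joseph-Lundgren type \cite{JL}. For
$k=1$ it matches the fact that the conical solution of $\Delta w=1/w$ in
$\R^\ell$ is stable only for $\ell\ge7$; see Meadows \cite{Me}. Theorem
\ref{non} is proved by shooting. The main difficulty there is to preserve
convexity, which we do with an explicit barrier when $n-k\ge6$.

\begin{remark}
The following questions remain open.

(i) Our $\delta$ comes from compactness and is not explicit. What is $\bar p$
for $n-k\le5$?

(ii) Does \eqref{CM} have a non-constant strictly convex solution at $p=p_*$?
\end{remark}

\section{The proofs of Theorems \ref{main} and \ref{all}}

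We write $\sigma_{k-1}(\lambda|i)=\partial\sigma_k/\partial\lambda_i$ and
$\Gamma_k=\{\lambda:\sigma_1,\dots,\sigma_k>0\}$. A vector with nonnegative
entries and $\sigma_k>0$ lies in $\Gamma_k$. On $\Gamma_k$ we set
\[
a_i=\frac{\sigma_{k-1}(\lambda|i)}{k\sigma_k},\qquad \theta_i=a_i\lambda_i .
\]

\begin{proposition}\label{sigma}
Let $1\le k\le n$, $\lambda_1\ge\dots\ge\lambda_n\ge0$ and
$\sigma_k(\lambda)>0$. Then

(1) $0<a_1\le\dots\le a_n$, $\ \theta_1\ge\dots\ge\theta_n\ge0$ and
$\sum_i\theta_i=1$;

(2) $\sigma_k(\lambda|i)=(1-k\theta_i)\sigma_k$;

(3) $\log\sigma_k$ is concave in $\Gamma_k$;

(4) $\theta_i\ge\lambda_i/(n\lambda_1)$;

(5) $\sum_i\theta_i\lambda_i\ge\sigma_1/n\ge\big(\sigma_k/\binom nk\big)^{1/k}$.
\end{proposition}

\begin{proof}
For (1)--(3) see \cite[Chapter XV]{Lie}. By (1),
$a_i\ge a_1\ge1/(n\lambda_1)$, which gives (4). Item (5) follows from
Chebyshev's sum inequality and Maclaurin's inequality.
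\end{proof}

We denote by $\nabla$ the connection of $\Sn$ and by $D$ the Euclidean
derivative. From now on $p<1-k$, and we write
\[
p=1-k-k\eps,\qquad s=1+\eps,\qquad \eps>0 .
\]
Thus \eqref{CM} reads $\frac1k\log\sigma_k=-s\log u$. Let $u$ be a strictly
convex solution; it is smooth by elliptic regularity. Put
\[
X=\nabla u+ux,\qquad a^{ij}=\frac{\sigma_k^{ij}}{k\sigma_k},\qquad
\Theta_{ij}=a^{il}b_{lj},\qquad T=2\Theta-\eps I,
\]
where $\sigma_k^{ij}=\partial\sigma_k/\partial b_{ij}$. The map $X$
parametrizes the boundary of the body. The tensor $b_{ij;l}$ is totally
symmetric, and $\sigma_k^{ij}$ and $\sigma_{k+1}^{ij}$ are divergence free.
Define
\[
V=\int_{\Sn}u^p,\qquad \av f=\frac1V\int_{\Sn}fu^p,\qquad
\cL f=ua^{ij}f_{ij}+2a^{ij}u_if_j .
\]
Since $u^p=u\sigma_k$ and $ku\sigma_k\cL f=(u^2\sigma_k^{ij}f_j)_i$, we have
\begin{equation}\label{ibp}
\av{g\cL f}=-\av{ua^{ij}f_ig_j}=\av{f\cL g}.
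\end{equation}

We recall two known lemmas. The first is the local Alexandrov-Fenchel
inequality; see \cite[Lemma 8]{An} or \cite[Lemma 3.1]{IM}.

\begin{lemma}\label{AF}
For $f\in C^2(\Sn)$ we have $\av{f^2}-\av f^2\le\av{ua^{ij}f_if_j}$.
\end{lemma}

The second is \cite[Lemma 5]{BCD}, in the form given in \cite{Ch}.

\begin{lemma}\label{eig}
Let $\varphi\ge\lambda_1$ be smooth, with equality at $x_0$. Suppose that
$b_{ij}=\lambda_i\delta_{ij}$ at $x_0$ and that $\lambda_1$ has multiplicity
$m$ there. Then, at $x_0$, $b_{ij;l}=\varphi_l\delta_{ij}$ for $i,j\le m$, and
for every $i$
\[
\varphi_{ii}\ge b_{11;ii}+2\sum_{l>m}\frac{(b_{1l;i})^2}{\lambda_1-\lambda_l}.
\]
\end{lemma}

The next lemma takes the place of a symmetry assumption. For a unit vector $e$
let $z=x\cdot e$, and set
\[
\chi(e)=\av{z^2},\qquad M(e)=\av{\frac zu\,X\cdot e},\qquad
N(e)=\frac{k+1}V\int_{\Sn}z^2\sigma_{k+1}.
\]

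\begin{lemma}\label{ident}
The vector $\xi=\av X$ satisfies
\begin{equation}\label{xi}
\xi=\av{T\nabla u},\qquad \av{T(\nabla u,\nabla u)}\le|\xi|^2 .
\end{equation}
For every unit vector $e$ we have $\av{z/u}=0$ and
\begin{align}
(n+1+p)\chi&=1+pM,\label{I1}\\
\av{T(\nabla z,\nabla z)}&=(2+\eps)M-\eps,\label{I2}\\
(k+1)M+N&=1.\label{I3}
\end{align}
In particular, $M\le\frac1{k+1}$.
\end{lemma}

\begin{proof}
We have $X_i=b_{il}e_l$ and $X_{ij}=b_{ij;l}e_l-b_{ij}x$. Differentiating the
equation gives $a^{ij}b_{ij;l}=-su_l/u$. Hence
\begin{equation}\label{LX}
ua^{ij}X_{ij}=-s\nabla u-ux,\qquad \cL X=-X+T\nabla u .
\end{equation}
Taking the mean gives the first part of \eqref{xi}. As in \cite{IM}, we apply
Lemma \ref{AF} to the components of $X$ and get
\[
\av{|X|^2}-|\xi|^2\le-\av{X\cdot\cL X}=\av{|X|^2}-\av{T(\nabla u,\nabla u)},
\]
which is the second part.

Next, $z_{ij}=-z\delta_{ij}$, $|\nabla z|^2=1-z^2$ and
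$X\cdot e=uz+\nabla u\cdot\nabla z$. In particular
$\av{\frac zu\nabla u\cdot\nabla z}=M-\chi$. Integrating
$\operatorname{div}(u^pz\nabla z)$ gives $p(M-\chi)+1-(n+1)\chi=0$, which is
\eqref{I1}.

The function $f=z/u$ satisfies $\cL f=a^{ij}(z_{ij}-fu_{ij})=-f$, so
$\av f=0$. With $g=X\cdot e$, formulas \eqref{ibp} and \eqref{LX} give
\[
M=\av{\Theta(\nabla z,\nabla z)}-\av{\frac zu\Theta(\nabla u,\nabla z)}
=M-\av{\frac zuT(\nabla u,\nabla z)} .
\]
Therefore $\av{\frac zu\Theta(\nabla u,\nabla z)}=\frac\eps2(M-\chi)$, and
\begin{equation}\label{I4}
2\av{\Theta(\nabla z,\nabla z)}=(2+\eps)M-\eps\chi .
\end{equation}
This is equivalent to \eqref{I2}. Finally, two integrations by parts give
\[
(k+1)\int_{\Sn} z^2\sigma_{k+1}=\int_{\Sn} z^2\sigma_{k+1}^{ij}(u_{ij}+u\delta_{ij})
=\int_{\Sn} u\sigma_{k+1}^{ij}(2z_iz_j-z^2\delta_{ij}).
\]
By Proposition \ref{sigma}(2),
$\sigma_{k+1}^{ij}=\sigma_k(\delta_{ij}-k\Theta_{ij})$. Using \eqref{I4} and
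then \eqref{I1},
\begin{align*}
N&=2-(n-k+2)\chi-2k\av{\Theta(\nabla z,\nabla z)}\\
&=2-(n+1+p)\chi-k(2+\eps)M=1-(k+1)M. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}(ii)]
By Proposition \ref{sigma}(4), the hypothesis gives $\theta_i>\eps/2$, so
$T>0$. Choose $e$ with $\xi\cdot e=|\xi|$. By Lemma \ref{ident} and the
Cauchy-Schwarz inequality,
\[
\av{T(\nabla u,\nabla u)}\le|\xi|^2=\av{T(\nabla u,\nabla z)}^2
\le\frac{2-k\eps}{k+1}\av{T(\nabla u,\nabla u)} .
\]
The factor is less than $1$, so $\nabla u\equiv0$.
\end{proof}

The following $C^2$ estimate needs no lower bound for $u$.

\begin{lemma}\label{C2}
Let $\eps\le1$ and $R=\max u=\max|X|$. Then $u\lambda_1\le11(n+1)R^2$.
\end{lemma}

\begin{proof}
Let $\gamma=1/(2R^2)$, and let $u\lambda_1e^{\gamma|X|^2/2}$ attain its maximum
at $x_0$. Define $\varphi$ by requiring $u\varphi e^{\gamma|X|^2/2}$ to equal
this maximum everywhere. Then Lemma \ref{eig} applies, and we compute at $x_0$
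in its frame. First,
\begin{equation}\label{grad}
\frac{\varphi_i}{\lambda_1}=-\frac{u_i}u(1+\gamma u\lambda_i),
\end{equation}
and $\varphi_i=b_{11;i}=b_{1i;1}$, which vanishes for $2\le i\le m$.

For $\Psi=\frac1k\log\sigma_k$, the standard formula for second derivatives of
a function of eigenvalues and Proposition \ref{sigma}(1),(3) give
\begin{align*}
\Psi^{ij,lr}b_{ij;1}b_{lr;1}
&=\sum_{i,j}\frac{\partial^2\Psi}{\partial\lambda_i\partial\lambda_j}b_{ii;1}b_{jj;1}
+2\sum_{i<j}\frac{a_i-a_j}{\lambda_i-\lambda_j}(b_{ij;1})^2\\
&\le-2\sum_{i>m}\frac{a_i-a_1}{\lambda_1-\lambda_i}\varphi_i^2 .
\end{align*}
(The quotients are understood as limits when $\lambda_i=\lambda_j$.)
Differentiating the equation twice gives
\[
\sum_ia_ib_{ii;11}=-\Psi^{ij,lr}b_{ij;1}b_{lr;1}-s\frac{\lambda_1-u}{u}+s\frac{u_1^2}{u^2}.
\]
We combine these with the Ricci identity
$b_{11;ii}=b_{ii;11}+\lambda_1-\lambda_i$ and Lemma \ref{eig}, keeping the sum
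in that lemma only for $i=1$. Since $s\ge1$, we get
\[
\sum_ia_i\varphi_{ii}\ge-\frac{s\lambda_1}u+\lambda_1\sum_ia_i
+2\sum_{i>m}\frac{a_i\varphi_i^2}{\lambda_1-\lambda_i}.
\]
Consequently, using \eqref{LX} for the last line,
\begin{align*}
\sum_ia_i(\log\varphi)_{ii}&\ge-\frac su+\sum_ia_i
+\sum_{i\ge2}a_i\frac{\varphi_i^2}{\lambda_1^2}-a_1\frac{\varphi_1^2}{\lambda_1^2},\\
\sum_ia_i(\log u)_{ii}&=\frac1u-\sum_ia_i-\sum_ia_i\frac{u_i^2}{u^2},\\
\frac\gamma2\sum_ia_i(|X|^2)_{ii}&=\gamma\Big(\sum_i\theta_i\lambda_i-u-s\frac{|\nabla u|^2}u\Big)
\ge\gamma\theta_1\lambda_1-\frac1u .
\end{align*}
The left-hand sides add up to zero. By \eqref{grad}, the gradient terms with
$i\ge2$ have a nonnegative sum. Put $Y=\gamma u\lambda_1$. Multiplying by $u$
and using $\gamma u_1^2\le\frac12$, we obtain
\[
0\ge-s+\theta_1Y-\theta_1\frac{\gamma u_1^2}{Y}\big(1+(1+Y)^2\big)
\ge-2+\theta_1\Big(\frac Y2-1-\frac1Y\Big).
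\]
Since $\theta_1\ge1/n$, this gives $Y\le4n+4$. Hence
$u\lambda_1\le8e^{1/4}(n+1)R^2$ on $\Sn$.
\end{proof}

The dimension enters through the following Liouville theorem.

\begin{lemma}\label{Liou}
Let $1\le\ell-k\le5$ and $\Lambda\ge1$. There is no smooth convex function
$w>0$ on $\R^\ell$ such that $Dw(0)=0$, $|Dw|\le1$,
$|D^iw|\le C_iw^{1-i}$ for all $i\ge2$ and some constants $C_i$, and
\begin{equation}\label{entire}
\sigma_k(D^2w)=\Lambda\binom{\ell-1}kw^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $w$ exists, and put $m=\ell-1$ and $d=\ell-k$. In this proof
$\lambda_i$, $a^{ij}$ and $\theta_i$ refer to $D^2w$.

\emph{The blow-down.} The functions $w_r(y)=w(ry)/r$ satisfy the same
hypotheses. As $r\to\infty$ they converge locally uniformly to a convex
$1$-homogeneous function $h$ with $0\le h\le|y|$ and $w\le w(0)+h$. Since $w$
is convex and non-constant, $h\not\equiv0$. On $\{h>0\}$ the convergence is
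smooth, so $h$ solves \eqref{entire} there. By Proposition \ref{sigma}(5) in
$m$ variables,
\[
\Delta_{\mathbb S^m}h+mh\ge m\Lambda^{1/k}h^{-1}\ge mh
\quad\mbox{on }\mathbb S^m\cap\{h>0\}.
\]
By the strong maximum principle $h$ is constant on $\mathbb S^m$. The same
inequalities then give $\Lambda=1$ and $h=|y|$. In particular,
\[
\nu:=w\,(\lambda_1,\dots,\lambda_\ell)\to(1,\dots,1,0)\quad\mbox{and}\quad
|Dw|\to1\qquad\mbox{as }|y|\to\infty .
\]

\emph{A positive supersolution.} Let $\Phi=1-|Dw|^2\ge0$. We have
$a^{ij}w_{ijl}=-w_l/w$ and $\sigma_k(\nu)=\binom mk$. Hence
\begin{equation}\label{Phi}
\frac w2a^{ij}\Phi_{ij}+\Phi=1-f(\nu),\qquad
f(\nu)=\Big(\sigma_k(\nu)\Big/\binom mk\Big)^{-1/k}\sum_i\theta_i(\nu)\nu_i .
\end{equation}
The function $f$ is smooth near $(1,\dots,1,0)$, and $f\ge1$ on
$\{\nu_\ell=0\}$ by Proposition \ref{sigma}(5) in $m$ variables. At
$\nu=(1,\dots,1,\tau)$ we have $\sigma_k=\binom mk(1+k\tau/d)$ and
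$\theta_\ell=\tau/(d+k\tau)$, so
\[
f(1,\dots,1,\tau)=\Big(1+\frac{k\tau}d\Big)^{-1/k}\big(1-\theta_\ell+\theta_\ell\tau\big)
=1-\frac{2\tau}d+O(\tau^2).
\]
Fix $\beta>2/d$. Since $\lambda_\ell\ge0$ is the smallest eigenvalue, for large
$|y|$ we get
\[
1-f(\nu)\le\beta\nu_\ell\le\beta w\frac{D^2w(Dw,Dw)}{|Dw|^2}
=-\frac{\beta w}2\,\frac{Dw\cdot D\Phi}{|Dw|^2}.
\]
Thus \eqref{Phi} gives, outside a large ball,
\[
L\Phi:=wa^{ij}\Phi_{ij}+\beta w\frac{Dw\cdot D\Phi}{|Dw|^2}+2\Phi\le0 .
\]
By the strong maximum principle, either $\Phi>0$ or $\Phi\equiv0$ outside this
ball. The second case is impossible, because $\Phi(0)=1$ and $w$ is real
analytic, being a smooth solution of an analytic elliptic equation.

\emph{A subsolution on an annulus.} Let $\varrho=|y|$ and
\[
\mathcal A=\{e^{-\pi}\le\varrho\le e^\pi\},\qquad
\varphi=\varrho^{-\frac{d+1}2}(1+\cos\log\varrho),\qquad
\varphi_r(y)=\varphi(y/r).
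\]
For the function $|y|$, the matrix $wa^{ij}$ has the radial eigenvalue
$\varrho^2/d$ and the tangential eigenvalues $\varrho^2/m$. Since $w_r\to|y|$
smoothly on $\mathcal A$,
\[
(L\varphi_r)(ry)\to\frac{\varrho^2}d\varphi_{\varrho\varrho}
+(1+\beta)\varrho\varphi_\varrho+2\varphi
\quad\mbox{uniformly on }\mathcal A .
\]
For $\beta=2/d$ the limit equals
\[
\frac1d\,\varrho^{-\frac{d+1}2}
\Big[1+\Big(1-\frac{(d-3)^2}4\Big)(1+\cos\log\varrho)\Big],
\]
which is positive on $\mathcal A$ because $1\le d\le5$. So we may choose
$\beta$ close to $2/d$, and then $r$ large, such that $L\varphi_r>0$,
$L\Phi\le0$ and $\Phi>0$ on $r\mathcal A$. As $\varphi_r$ vanishes on the
boundary, $\varphi_r/\Phi$ attains its maximum $t>0$ at an interior point of
$r\mathcal A$. There $t\Phi-\varphi_r$ has the minimum value zero, so
$L(t\Phi-\varphi_r)\ge0$. This is a contradiction.
\end{proof}

We now prove Theorem \ref{all}(i). Let $K_j$ be the body with support function
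$u_j$. We may assume $\eps_j\le1/k$, so that $-k\le p_j<0$. We pass to
subsequences freely and often omit the index $j$. The positive constants $c,C$
do not depend on $j$. The proof has four steps.

\medskip
\textbf{Step 1}: we show that $c\le R_j:=\max u_j\le C$, and that $K_j$
converges to a compact convex set of dimension $\ell\ge k+1$.
\medskip

Put $v=u/R\le1$, $\tilde X=X/R$ and $\tilde K_j=K_j/R_j$. For
$\zeta\in\tilde K_j$ we have $(x\cdot\zeta)_+\le v$, and
$\av{x\cdot\zeta/v}=0$ by Lemma \ref{ident}. Hence
\begin{equation}\label{mom}
\av{|x\cdot\zeta|/v}\le2\qquad\mbox{for all }\zeta\in\tilde K_j .
\end{equation}
By \eqref{I1} and $M\le\frac1{k+1}$, we have
$\chi\ge c_0:=\frac1{(k+1)(n+1)}$. Take a unit vector $e\in\tilde K_j$. Then
\[
c_0\le\av{|z|}\le\frac{c_0}4\av{|z|/v}+\av{\mathbf 1_{\{v>c_0/4\}}}
\le\frac{c_0}2+\frac{(c_0/4)^p\,|\Sn|}{\int_{\Sn}v^p}.
\]
Therefore
\begin{equation}\label{mass}
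|\Sn|\le\int_{\Sn}v^p\le C,\qquad\mbox{and so}\qquad
\int_{\Sn}f\le C\av f\quad\mbox{for all }f\ge0 .
\end{equation}

Let $\tilde K_j\to\tilde K$. This set contains $0$ and a unit vector. Let $E$
be its linear span, $\ell=\dim E$, and let $x'$ be the orthogonal projection of
$x$ to $E$. Since $v_j\le|x'|+o(1)$, Fatou's lemma and \eqref{mass} give
$\int_{\Sn}|x'|^{1-k}<\infty$. Thus $\ell\ge k$.

Suppose that $\ell=k$. Choose $k$ points of $\tilde K_j$ converging to a basis
of $E$, and let $\pi_j$ be the orthogonal projection to their span. By
\eqref{mom}, \eqref{mass} and $v^{-k}\le v^{p-1}$, we have
$\int v^{-k}|\pi_jx|\le C$. Fix $r$ with $k-1<r<\frac{k^2}{k+1}$. Then
$\frac r{k-r}<k$, and H\"older's inequality gives
\begin{equation}\label{high}
\int_{\Sn}v^{-r}\le\Big(\int_{\Sn}v^{-k}|\pi_jx|\Big)^{\frac rk}
\Big(\int_{\Sn}|\pi_jx|^{-\frac r{k-r}}\Big)^{1-\frac rk}\le C .
\end{equation}
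With $q=\frac12|x'|^2$ we have $\tilde X\cdot x'=\nabla v\cdot\nabla q+2qv$.
For $0<t<1$ let $g=\int_{\min(v,t)}^t\varrho^{p-1}d\varrho$. This is a
Lipschitz function on $\Sn$ with $0\le g\le v^p|\log v|$. Put
$\kappa=(r-k+1)/3$, so that $p\ge2\kappa-r$ for large $j$. Integrating by parts
and using \eqref{high},
\begin{align*}
\Big|\int_{\{v<t\}}v^{p-1}(\tilde X\cdot x'-v)\Big|
&=\Big|\int_{\{v<t\}}\big(g\Delta q+(2q-1)v^p\big)\Big|\\
&\le C\int_{\{v<t\}}v^p(1+|\log v|)\le Ct^\kappa .
\end{align*}
On the other hand, $\tilde X\cdot x'-v=\tilde X\cdot(x'-x)\to0$ uniformly,
because $\tilde K\subset E$. So the integral over $\{v\ge t\}$ tends to zero
for fixed $t$. Letting $j\to\infty$ and then $t\to0$, we find
$\langle\tilde X\cdot x'/v\rangle\to1$. But this mean is the sum of $M(e)$ over
an orthonormal basis of $E$, so it is at most $\frac k{k+1}$. This
contradiction shows that $\ell\ge k+1$.

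Finally,
\[
R^{p-k-1}\int_{\Sn}v^p=\int_{\Sn}v\,\sigma_k(\nabla^2v+vI)
\]
is a fixed multiple of the $(k+1)$-th intrinsic volume of $\tilde K_j$. It has
a positive finite limit since $\ell\ge k+1$. By \eqref{mass}, $c\le R_j\le C$
and $V\le C$. So $K_j\to K$, where $K$ is a dilate of $\tilde K$.

\medskip
\textbf{Step 2}: we show that the $1$-homogeneous extension $U_j$ of $u_j$
satisfies
\begin{equation}\label{der}
|D^iU_j|\le C_iU_j^{1-i}\quad\mbox{in }\R^{n+1}\setminus\{0\},\qquad i\ge1 .
\end{equation}

For $i=1,2$ this follows from Step 1 and Lemma \ref{C2}, which also give
\begin{equation}\label{ell}
c\le u^{-k\eps}=\sigma_k(u\lambda_1,\dots,u\lambda_n)\le C .
\end{equation}
For $x_0\in\Sn$ and $r=u(x_0)$, the function $w(y)=U(x_0+ry)/r$ solves
\begin{equation}\label{resc}
\sigma_k(D^2w)=r^{-k\eps}|x_0+ry|^{k\eps}w^{-ks}.
\end{equation}
On a ball $|y|\le c$, both $w$ and $|x_0+ry|$ lie in $[\frac12,\frac32]$, and
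$0\le D^2w\le CI$. By \eqref{ell}, the eigenvalues of $D^2w$ stay in a fixed
compact subset of $\Gamma_k$. So the logarithm of \eqref{resc} is a concave,
uniformly elliptic equation. The Evans-Krylov and Schauder estimates
\cite[Chapters 6 and 17]{GT} bound all derivatives of $w$ at $0$. By
homogeneity this proves \eqref{der}.

Let $U_\infty$ be the support function of $K$ on $\R^{n+1}$. By \eqref{der},
$U_j\to U_\infty$ smoothly on compact subsets of $\{U_\infty>0\}$, and
$\sigma_k(D^2U_\infty)=U_\infty^{-k}$ there.

\medskip
\textbf{Step 3}: we show that $U_\infty=\rho|x'|$, where
$\binom{\ell-1}k\rho^{2k}=1$.
\medskip

The value of $\rho$ follows from the limit equation, so it suffices to show
that $K$ is a ball in $E$ centered at the origin.

First let $k=1$ and $\ell=2$, and let $h$ be the restriction of $U_\infty$ to
the unit circle of $E$. Since $\int u^{p-1}=n\int u\le C$, Fatou's lemma shows
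that $1/h$ is integrable. As $h$ is Lipschitz, $h>0$, and so $h''+h=1/h$. Thus
$K$ is bounded in $E$ by a closed embedded self-shrinker of the curve
shortening flow. By Abresch-Langer \cite{AL}, such a curve is a circle centered
at the origin.

In all other cases we claim that $M(e)\le\frac12-c$ for all unit vectors $e$
and all large $j$. For $k\ge2$ this is clear from \eqref{I3}. Let $k=1$ and
$\ell\ge3$. By the weak continuity of area measures, the quadratic forms
$e\mapsto\int z^2\sigma_2$ converge to a positive multiple of
$\int z^2dS_2(K,\cdot)$. This limit is positive definite. Indeed,
$\int|z|\,dS_2(K,\cdot)$ is a positive multiple of the second intrinsic volume
of the projection of $K$ to $e^\perp$ (see \cite[Section 5.3]{Sch}), and this
projection has dimension at least two. Hence $N(e)\ge c$, and the claim follows
from \eqref{I3}.

Put $Q=\av{\Theta(\nabla u,\nabla u)}\le C$, and choose $e$ with
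$\xi\cdot e=|\xi|$. By \eqref{xi}, the Cauchy-Schwarz inequality and
\eqref{I4},
\[
2Q-C\eps\le|\xi|^2\le4Q\av{\Theta(\nabla z,\nabla z)}+C\eps\le(2-4c)Q+C\eps .
\]
Therefore $Q\to0$ and $\xi\to0$.

Suppose that $U_\infty(e)=0$ for some unit vector $e$. The function
$u_j(e)-X_j\cdot e$ is nonnegative, and its mean $u_j(e)-\xi_j\cdot e$ tends to
zero. By \eqref{mass}, $D_eU_j=X_j\cdot e\to0$ in $L^1(\Sn)$. So
$D_eU_\infty=0$ in the sense of distributions, which gives $U_\infty(-e)=0$ and
$e\perp E$. Hence $\{U_\infty>0\}=\R^{n+1}\setminus E^\perp$. This set is
connected because $\ell\ge2$.

By Proposition \ref{sigma}(4) and Lemma \ref{C2},
\[
u^2\big|\nabla|X|^2\big|^2=4u^2\sum_i\lambda_i^2u_i^2
\le4n(u\lambda_1)^2\,\Theta(\nabla u,\nabla u)\le C\,\Theta(\nabla u,\nabla u).
\]
Since $Q\to0$, it follows from \eqref{mass} that $|DU_\infty|$ equals a
constant $\rho$ on $\R^{n+1}\setminus E^\perp$. At the maximum and minimum
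points of $U_\infty$ on the unit sphere of $E$ we have
$U_\infty=|DU_\infty|=\rho$. Thus $U_\infty=\rho|x'|$.

\medskip
\textbf{Step 4}: we show that $k+6\le\ell\le n$.
\medskip

Suppose that $\ell=n+1$. Then $u_j\to\rho$ smoothly on $\Sn$. The linearization
of $u\mapsto\frac1k\log\sigma_k+(1+\eps)\log u$ at $u=\rho$, $\eps=0$ is
$\frac1{n\rho}(\Delta+2n)$. It is invertible, since the eigenvalues of
$-\Delta$ are $0,n,2n+2,\dots$. By the implicit function theorem, $u_j$ is the
constant solution for large $j$, contrary to our assumption.

Hence $\ell\le n$, and $r_j:=\min u_j=u_j(x_j)\to0$. The functions
$w_j(y)=U_j(x_j+r_jy)/r_j$ satisfy
\[
w_j(0)=1,\qquad w_j(y)\ge|x_j+r_jy|,\qquad Dw_j\in K_j,\qquad
|D^iw_j|\le C_iw_j^{1-i}.
\]
So they converge locally smoothly to a convex function $w_\infty\ge1$ on
$\R^{n+1}$ with $w_\infty(0)=1$ and $Dw_\infty\in K$. In particular $w_\infty$
depends only on $y'\in E$, and $|Dw_\infty|\le\rho$. By \eqref{ell} and
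\eqref{resc},
\[
\sigma_k(D^2w_\infty)=\Lambda w_\infty^{-k},\qquad
\Lambda=\lim r_j^{-k\eps_j}\in[1,\infty).
\]
Since $\rho^{-2k}=\binom{\ell-1}k$, the restriction of $w_\infty/\rho$ to
$E\cong\R^\ell$ has all the properties listed in Lemma \ref{Liou}. Therefore
$\ell-k\ge6$, and Theorem \ref{all}(i) is proved. \qed

\begin{proof}[Proof of Theorem \ref{main}]
For $1>p\ge1-k$ the statement is due to Chen \cite{Ch} and McCoy \cite{Mc}. If
no $\delta$ existed, there would thus be a sequence as in Theorem
\ref{all}(i), and this forces $n\ge k+6$.
\end{proof}

\section{The proof of Theorem \ref{non}}

We keep the notation $p=1-k-k\eps$ and $s=1+\eps$, and we put $d=n-k$. The
range $-k-1<p<1-k$ corresponds to $0<\eps<2/k$, and $p_*$ corresponds to
$\eps=2/n$. Let $\phi$ be the distance from the north pole of $\Sn$. In this
section
\[
t=\sin^2\phi,\qquad c=1-t,\qquad {}'=2t\frac{\mathrm d}{\mathrm dt}
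=\tan\phi\,\frac{\mathrm d}{\mathrm d\phi}.
\]
For a rotationally symmetric $u$, our unknowns will be $y=u'/u$ and the ratio
$\tau$ of the two principal radii. With
\[
B=d+k\tau,\qquad G=\tau+y-1,
\]
we consider the system
\begin{equation}\label{sys}
\tau'=-B(G+\eps y),\qquad y'=y(1+\tau-y)+\frac tcG .
\end{equation}
Adding the two equations gives
\begin{equation}\label{G}
G'=\Big(\frac tc-y-B\Big)G+(2\tau-\eps B)y,\qquad
2\tau-\eps B=(2-k\eps)(\tau-\tau_0),
\end{equation}
where $\tau_0=\frac{d\eps}{2-k\eps}$. Note that $1-\tau_0$ has the sign of
$2-n\eps$.

To start at $t=0$, write $y=t\eta$ and $\tau=1+t\zeta$. Then \eqref{sys}
becomes
\begin{equation}\label{sys2}
\eta'=t\Big(\eta(\zeta-\eta)+\frac{\zeta+\eta}c\Big),\qquad
\zeta'+(n+2)\zeta=-ns\eta-kt\zeta(\zeta+s\eta).
\end{equation}
Denote the right-hand sides by $tF_1$ and $F_2$. The bounded solutions with
$\eta(0)=\alpha$ are the solutions of
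\[
\eta(t)=\alpha+\frac t2\int_0^1F_1(rt)\,\mathrm dr,\qquad
\zeta(t)=\frac12\int_0^1r^{n/2}F_2(rt)\,\mathrm dr .
\]
On holomorphic functions in a small disc, with the norm
$\sup|\eta|+\frac1{2s}\sup|\zeta|$, this defines a contraction near the
constant pair $(\alpha,-\frac{ns\alpha}{n+2})$. So for each $\alpha\in\R$ we
obtain a solution of \eqref{sys}, analytic at $t=0$ and continuous in
$(\alpha,\eps)$, with
\begin{equation}\label{init}
y=\alpha t+O(t^2),\qquad G=\frac{(2-n\eps)\alpha}{n+2}\,t+O(t^2)
\end{equation}
locally uniformly in $(\alpha,\eps)$. For $\alpha=0$ it is
$(\tau,y)\equiv(1,0)$.

Given such a solution, set $u=\exp\big(\frac12\int_0^t\eta\big)$, so that
$u'=yu$. The eigenvalues of $b_{ij}$ are
$\lambda=u+u_\phi\cot\phi=u(1+c\eta)$, with multiplicity $n-1$, and
$\mu=u_{\phi\phi}+u=\lambda+\lambda'$. The first equation in \eqref{sys2} gives
\begin{equation}\label{lam}
\lambda'=(\tau-1)\lambda,\qquad\mbox{that is,}\qquad\mu=\tau\lambda .
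\end{equation}
In particular $\lambda$ has everywhere the sign of $\lambda(0)=1+\alpha$.

\begin{lemma}\label{close}
Let $\alpha>-1$ and $\alpha\ne0$. Suppose that $(\tau,y)$ exists and is bounded
on $[0,1)$, with $\inf\tau>0$. Then a multiple of $u$ extends to a non-constant,
smooth, even, strictly convex solution of \eqref{CM}.
\end{lemma}

\begin{proof}
We have $\lambda,\mu>0$ and $\sigma_k=\frac1d\binom{n-1}k\lambda^kB$. By
\eqref{sys} and \eqref{lam},
\[
\big(\log(\lambda^kBu^{ks})\big)'=k(\tau-1)-k(G+\eps y)+ksy=0 .
\]
So, after multiplication by a constant, $u$ solves \eqref{CM} on the open upper
hemisphere. It is smooth at the pole because it is a smooth function of
$t=1-x_{n+1}^2$, and it is non-constant because $\alpha\neq0$. As
$\phi\to\pi/2$, both $u$ and $\lambda$ tend to a number $\bar u>0$, and
$u_\phi=uy\cot\phi\to0$. Near $(\phi,u,u_\phi)=(\pi/2,\bar u,0)$, equation
\eqref{CM} can be solved for $u_{\phi\phi}$. The resulting ordinary
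differential equation is regular and invariant under $\phi\mapsto\pi-\phi$.
Hence the even extension of $u$ is a smooth solution. On the equator
$\mu\ge\bar u\inf\tau>0$.
\end{proof}

We call $\alpha$ \emph{admissible} if either $\eps<2/n$ and $\alpha>0$, or
$\eps>2/n$ and $-1\le\alpha<0$. For such $\alpha$, by \eqref{init}, there is a
largest $t_\alpha\in(0,1]$ such that on $(0,t_\alpha)$ the solution exists and
satisfies
\[
G>0,\qquad y\ne0,\qquad y<1 .
\]
The solution is bounded on $(0,t_\alpha)$. Indeed, for $\alpha>0$,
\begin{equation}\label{pos}
\tau'<0<y',\qquad 0<1-y<\tau<1 .
\end{equation}
For $\alpha<0$ we have $\tau>1+|y|$, and $\lambda\ge0$ gives $|y|\le t/c$. Since
$(\log B)'<k\eps|y|$, it follows that $B\le nc^{-k\eps/2}$. As $|y|<B$, this in
turn gives
\begin{equation}\label{neg}
(\log B)'\le nk\eps\,c^{-k\eps/2}.
\end{equation}
The right-hand side is integrable near $t=1$ because $k\eps<2$. So $B$, $\tau$
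and $y$ are bounded.

If $t_\alpha<1$, the solution therefore continues past $t_\alpha$. We say that
$\alpha$ is
\begin{itemize}
\item of \emph{type} (a) if $t_\alpha<1$, $G(t_\alpha)=0$ and
$y(t_\alpha)\notin\{0,1\}$;
\item of \emph{type} (b) if $t_\alpha<1$, $G(t_\alpha)>0$ and
$y(t_\alpha)\in\{0,1\}$.
\end{itemize}
For $\alpha=-1$ we have $\lambda\equiv0$, that is, $y=-t/c$. This is negative
and unbounded on $(0,1)$. So $\alpha=-1$ is of type (a) whenever it is
admissible.

\begin{lemma}\label{shoot}
Let $I$ be an interval of admissible values which contains values of both
types. Suppose that $\inf_{(0,t_\alpha)}\tau>0$ for each $\alpha\in I$. Then
some $\alpha\in I$ satisfies the hypotheses of Lemma \ref{close}.
\end{lemma}

\begin{proof}
For type (b) we have $y'(t_\alpha)>0$ by \eqref{sys}. For type (a) we have
$G'(t_\alpha)\le0$. If $G'(t_\alpha)=0$, then \eqref{G} gives
$\tau(t_\alpha)=\tau_0$ and, at $t_\alpha$,
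\[
G''=(2-k\eps)y\tau'=-(2-k\eps)\eps By^2<0 ,
\]
which contradicts $G>0$ on $(0,t_\alpha)$. So both kinds of exit are
transversal. By \eqref{init} and continuous dependence, the two types form
disjoint relatively open subsets of $I$. Hence some $\alpha\in I$ is of neither
type, and in particular $\alpha\ne-1$.

If $t_\alpha<1$, then $(\tau,y)$ equals $(0,1)$ or $(1,0)$ at $t_\alpha$. The
first case is excluded by hypothesis. The second is excluded by uniqueness for
\eqref{sys}, since $(1,0)$ is a constant solution. Thus $t_\alpha=1$.
\end{proof}

\begin{lemma}\label{small}
As $\alpha\to0$ through admissible values,
$\sup_{(0,t_\alpha)}|\tau-1|\to0$, and this is uniform for
$\eps\in[\frac1n,\frac2n)$. For fixed $\eps$, every admissible $\alpha$ close to
$0$ is of type (b).
\end{lemma}

\begin{proof}
For each $t_1<1$ we have $(\tau,y)\to(1,0)$ uniformly on $[0,t_1]$, locally
uniformly in $\eps\in(0,2/k)$. On $(t_1,t_\alpha)$ we have $|\tau'|\le ns$ if
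$\alpha>0$, by \eqref{pos}. If $\alpha<0$, we have $\tau>1$ and \eqref{neg}.
These bounds are independent of $\alpha$ and integrable near $t=1$. Letting
$t_1\to1$ proves the first assertion.

Since $1-\tau_0$ has the sign of $\alpha$, we get $(\tau-\tau_0)y>0$ on
$(0,t_\alpha)$ for small $|\alpha|$. Then \eqref{G} gives
$(\sqrt c\,G)'\ge-(y+B)\sqrt c\,G$. So $\sqrt c\,G$ has a positive lower bound
near $t_\alpha$. As $G$ is bounded, this forces $t_\alpha<1$ and
$G(t_\alpha)>0$.
\end{proof}

The next lemma is the barrier which preserves convexity.

\begin{lemma}\label{barrier}
Let $d\ge6$, $0<\eps<2/n$ and $\alpha>0$. Put $\omega=\frac c{1+2c}$. Then
\[
J:=\tau-\frac\eps2-\omega B\Big(G+\frac\eps2\Big)>0\quad\mbox{on }[0,t_\alpha).
\]
In particular $\tau>\eps/2$ there.
\end{lemma}

\begin{proof}
We have $J(0)=1-\frac\eps2-\frac{n\eps}6>0$. It suffices to show that $J'>0$ at
any zero of $J$ in $(0,t_\alpha)$. Since $B'<0$ and
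$\omega'=-2t/(1+2c)^2$, equations \eqref{sys} and \eqref{G} give
\begin{align*}
\frac{1+2c}BJ'>{}&-(1+2c)(G+\eps y)+\frac{t(2G+\eps)}{1+2c}\\
&-(t-cy-cB)G-cy(2\tau-\eps B).
\end{align*}
At a zero of $J$ we substitute $2\tau=\eps+\omega B(2G+\eps)$. Using $t=1-c$,
the right-hand side becomes $P_1G+P_2\eps$, where
\begin{align*}
P_1&=\omega\big[B-6+(1-y)(2cB-2c-1)\big],\\
P_2&=\frac{t(1-y)}{1+2c}+\omega y(1+c)(B-6).
\end{align*}
By $d\ge6$ and \eqref{pos}, we have $B-6\ge\tau>1-y>0$. Hence $P_1,P_2\ge0$,
and $J'>0$.
\end{proof}

We now prove Theorem \ref{non} in three steps. In each step we apply Lemma
\ref{shoot} to an interval $I$ with $0$ as an endpoint. Lemma \ref{small}
provides the values of type (b). It remains to bound $\tau$ from below and to
find a value of type (a).

\medskip
\textbf{Step 1}: the case $2/n<\eps<2/k$, that is, $-k-1<p<p_*$.
\medskip

Take $I=[-1,0)$. We have seen that $\tau>1$ on $(0,t_\alpha)$ and that
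$\alpha=-1$ is of type (a).

\medskip
\textbf{Step 2}: the case where $\eps$ is slightly less than $2/n$.
\medskip

By Lemma \ref{small}, there is $\alpha_1>0$ such that $\tau\ge\frac12$ on
$(0,t_\alpha)$ for all $\alpha\in I=(0,\alpha_1]$ and all
$\eps\in[\frac1n,\frac2n)$. For $\eps=2/n$ and $\alpha=\alpha_1$ we have
$\tau_0=1$, and \eqref{init} and \eqref{G} give
\[
G=-\frac{(2-k\eps)\alpha_1^2}{n+4}\,t^2+O(t^3).
\]
So there is a small $t_2>0$ such that $G(t_2)<0$ and $0<y<1$ on $(0,t_2]$. Both
properties persist for $\eps$ slightly less than $2/n$, and then $\alpha_1$ is
of type (a). Together with Step 1, this proves the existence of $p_1$.

\medskip
\textbf{Step 3}: the case $d\ge6$ and $0<\eps<2/n$, that is, $p_*<p<1-k$.
\medskip

Take $I=(0,\infty)$. Lemma \ref{barrier} gives $\tau>\eps/2$ on $(0,t_\alpha)$.
By \eqref{sys} and \eqref{pos} we have $y'\ge2y(1-y)$ there, so
$\frac y{1-y}\ge\alpha t$. For $1/\alpha\le t<t_\alpha$ it follows that
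$y\ge\frac12$ and $\tau'\le-d\eps/2$. Hence
\[
0<\tau\le1-\frac{d\eps}4\log(\alpha t),
\]
and so $t_\alpha\le e^{4/(d\eps)}/\alpha<\frac12$ for large $\alpha$. At
$t_\alpha$ we then have $\omega B>\frac32$ and $J\ge0$. Therefore $G<\tau$,
that is, $y<1$. Also $y(t_\alpha)>0$, since $y$ is increasing. So every large
$\alpha$ is of type (a). Thus we may take $p_1=1-k$ when $n-k\ge6$, and the
solutions found in this step satisfy $\eps/2\le\mu/\lambda\le1$. This completes
the proof. \qed

\end{document}
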